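\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemmaA}{Lemma}
\renewcommand{\thelemmaA}{A\arabic{lemmaA}}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremH}{Theorem H}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large\bf On Optimal Extinction beyond the Matchbox:\\[2mm]
General Technologies and Many Capital Goods}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
Deng, Fujio and Khan showed that in the two-sector Leontief model with linear felicity, capital becomes extinct when the discount factor $\delta$ is below the inverse of the maximal growth factor $\theta$. We determine how far this extends. (i) With one capital good it holds for all concave constant-returns technologies and all concave felicities. We also settle the case $\delta\theta=1$ and find the exact threshold above which extinction is staggered. (ii) It holds for any number of circulating capital goods with a primitive input structure. (iii) It fails for every other number of goods and list of depreciation rates, at every discount factor, even with Leontief technologies and linear felicity. In one example there is no non-trivial stationary optimal stock, yet almost every small initial stock leads to a permanent cycle. We also give a sufficient condition for extinction with durable capital, and a weaker sense in which $1/\theta$ remains the threshold.

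\medskip
\noindent{\it Journal of Economic Literature} Classification Numbers: C61, D90, O41

\medskip
\noindent{\it Key Words:} extinction, $\delta$-normality, multi-sector growth, durable capital, support prices

\medskip
\noindent{\it Running Title:} Optimal Extinction beyond the Matchbox

\tableofcontents

\bigskip
\begin{quote}\small
{\it The first problem I propose to tackle is this: how much of its income should a nation save?} \hfill \citet{ra28}
\end{quote}

\section{Introduction}

\citet{km86} proved that a convex economy has a non-trivial stationary optimal stock if it is $\delta$-normal, that is, if it can consume something while expanding its capital by the factor $1/\delta$. \citet{dfk22}, henceforth DFK, asked what happens otherwise. They worked in the two-sector Robinson--Srinivasan--Leontief (RSL) or ``matchbox'' model, which has one capital good, fixed coefficients and linear felicity. There $\delta$-normality means $\delta\theta>1$, where $\theta$ is the largest factor by which capital can grow. DFK proved that capital converges to zero when $\delta\theta<1$, that the planner can find it optimal to invest along the way only if the investment-good sector is the more capital intensive, and that the number of periods of investment then increases at a sequence of thresholds for $\delta$.

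Their proofs verify an explicit value function, and they leave open the conditions for extinction in other formulations, multi-sectoral ones in particular. The natural conjecture is that $\delta\theta<1$ forces extinction in any convex economy in which each sector makes a single good, with $\theta$ read as the von Neumann growth factor. In this paper we determine for which numbers of capital goods and which depreciation rates the conjecture is true.

There are three main findings. First, with one capital good the conjecture holds without fixed coefficients, linear felicity, smoothness or any ranking of capital intensities, and Theorem \ref{t:one} decides between extinction and survival for every $\delta\in(0,1)$. The role of capital intensity, on the other hand, is special to linear felicity: with any curvature, extinction is staggered for $\delta$ near $1/\theta$ under either ranking (Theorem \ref{t:stag}). Second, the conjecture holds for any number of circulating capital goods (Theorem \ref{t:circ}). Third, it is false in all remaining cases. Given two or more capital goods, at least one of them durable, and given any discount factor, there is a Leontief economy with linear felicity and $\delta\theta<1$ in which every optimal program from a certain stock survives (Theorem \ref{t:counter}).

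Two further results describe what is left when capital is both heterogeneous and durable. Extinction still occurs if each capital good is a large enough input in its own production (Theorem \ref{t:own}). And in the RSL model with any number of capital goods, $\delta$-normality is necessary and sufficient for survival from \emph{all} positive stocks (Theorem \ref{t:weak}).

We argue with prices instead of explicit value functions. When $\delta\theta<1$, a single capital good is produced only if its price is about to rise by the factor $1/(\delta\theta)$, and concavity of the value function turns rising prices into falling stocks. With several durable goods the argument breaks down, because the goods can take turns at being idle, and an idle good is a free input.

As regards earlier work, extinction is well understood in one-sector models, including non-convex ones; see \citet{cl73}, \citet{dn83}, \citet{mm83} and \citet{kr07}. For two sectors, DFK is the closest antecedent, and \citet{bd90} trace the dependence of optimal paths on the discount factor in another parametric family. Optimal cycles and chaos are familiar from \citet{bn85}, \citet{bm86} and \citet{ny95}. The cycles below differ from these in that they occur where there is no non-trivial stationary optimal stock. Our tools are borrowed. The support prices are those of \citet{we73} and \citet{mck86}, and the duality for $\theta$ goes back to \citet{vn45}. The idea that uniform persistence forces a rest point comes from mathematical ecology; see \citet{hs92}.

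Section 2 sets out the model. Section 3 treats one capital good, Section 4 treats several, and Section 5 works out an example. Section 6 lists what remains open. The proofs are in the Appendix.

\section{The Model and Preliminaries}

\subsection{The Model}

There are $n\ge1$ capital goods and one unit of labor per period. Sector $0$ makes the consumption good, and sector $j\in\{1,\dots,n\}$ makes capital good $j$. With capital $k\in\R^n_+$ and labor $\ell\ge0$, sector $j$ produces $F_j(k,\ell)$. Each $F_j$ is continuous, concave, non-decreasing, homogeneous of degree one and not identically zero. Every sector needs labor, $F_j(k,0)=0$, and consumption needs capital, $F_0(0,\ell)=0$. The felicity function $w:\R_+\to\R$ is continuous, concave and strictly increasing, with $w(0)=0$. We put $U=w\circ F_0$.

Good $j$ depreciates at the rate $d_j\in(0,1]$. It is \emph{circulating} if $d_j=1$ and \emph{durable} otherwise. Let $s_j=1-d_j$ and $S=\mathrm{diag}(s_j)$. We write $x\gg0$ when all coordinates of $x$ are positive.

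An \emph{allocation} at the stock $x\in\R^n_+$ is a list of inputs $(k^j,\ell^j)_{j=0}^n$ with $\sum_jk^j\le x$ and $\sum_j\ell^j\le1$. It yields consumption $y=F_0(k^0,\ell^0)$, investment $z_j=F_j(k^j,\ell^j)$ for $j\geq 1$, and the next stock $x'=Sx+z$. Let $\Omega$ be the set of pairs $(x,x')$ so obtained, and let $u(x,x')$ be the largest felicity compatible with $(x,x')$. Inputs can be scaled down, so $\Omega$ is convex and $u$ is concave.

A \emph{program} is a sequence $\{x_t\}$ with $(x_t,x_{t+1})\in\Omega$, together with allocations attaining $u_t=u(x_t,x_{t+1})$. It is \emph{optimal} if it maximizes $\sum_t\delta^tu_t$ given $x_0$, where $0<\delta<1$. A stock $x$ is a \emph{non-trivial stationary optimal stock} if the constant program is optimal and $u(x,x)>0$. The economy is \emph{$\delta$-normal} if some $(x,x')\in\Omega$ has $x\le\delta x'$ and $u(x,x')>0$. The \emph{growth factor} is
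\[
\theta=\sup\{\gamma:\ x'\gg\gamma x\text{ for some }(x,x')\in\Omega\}\in(0,\infty].
\]

Sector $j$ \emph{needs} good $i$ if $F_j(k,\ell)=0$ whenever $k_i=0$. For capital goods $i$ and $j$ we then draw an arrow $i\to j$. \emph{We assume throughout that each capital good can be reached from each other one along arrows.} The economy is \emph{primitive} if $n=1$, or if for some $N$ every ordered pair of capital goods is joined by a path of exactly $N$ arrows. Neither condition restricts an economy with one capital good.

An \emph{RSL economy} has $w(y)=y$ and fixed coefficients. A unit of output in sector $j$ takes $\nu_j>0$ units of labor. A unit of capital good $j$ takes $a_{ij}\ge0$ units of good $i$, and a unit of consumption takes $c_i>0$ units of good $i$. We write $A=(a_{ij})$ and $c=(c_i)$. The \emph{matchbox technology} of DFK is the case $n=1$ with
\[
F_0(k,\ell)=\min\{k/a_C,\ell\},\qquad F_1(k,\ell)=b\min\{k/a_I,\ell\},\qquad \theta=b/a_I+1-d .
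\]

\subsection{Preliminaries}

Since $F_j(M\one,1)/M=F_j(\one,1/M)\to0$ as $M\to\infty$, no program leaves a sufficiently large box $[0,M]^n$. The set of allocations is compact and varies continuously with $x$. Standard dynamic programming therefore gives optimal programs and a value function $V$ that is non-negative, continuous, concave and non-decreasing. The optimal policy correspondence $h$ has a closed graph and non-empty convex values, and a program is optimal if and only if $x_{t+1}\in h(x_t)$ for all $t$.

\begin{definition}
A program becomes \emph{extinct} if $x_t\to0$, and \emph{survives} otherwise. When all optimal programs become extinct, extinction is \emph{staggered} if some optimal program has positive investment at some date.
\end{definition}

The first lemma relates $\theta$ to $\delta$-normality. We write $\rho$ for the spectral radius.

\begin{lemma}\label{l:theta}
(i) If $\theta<\infty$, there is a non-zero $\pi\in\R^n_+$ such that $\pi\cdot x'\le\theta\,\pi\cdot x$ on $\Omega$ and
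\begin{equation}\label{e:pi}
\pi_jF_j(k,\ell)\le\sum_i(\theta-s_i)\pi_ik_i\qquad\text{for all }j\ge1\text{ and all }(k,\ell).
\end{equation}
(ii) The economy is $\delta$-normal if $\delta\theta>1$. It is not $\delta$-normal if $\delta\theta<1$, or if $\delta\theta=1$ and sector $0$ needs every capital good.

\noindent
(iii) In an RSL economy, a number $\gamma>\max_js_j$ is less than $\theta$ if and only if $\rho(A(\gamma I-S))<1$.
\end{lemma}

Let $p_t$, $q_t$, $r_t\in\R^n_+$ be the prices of capital at the start of period $t$, its prices at the end of the period, and its rentals. Let $\omega_t\ge0$ be the wage. These prices \emph{support} a program if the following hold at every date.
\begin{enumerate}
\item[(P1)] $p_t=r_t+Sq_t$ and $q_t=\delta p_{t+1}$.
\item[(P2)] $(k^0_t,\ell^0_t)$ maximizes $U(k,\ell)-r_t\cdot k-\omega_t\ell$ on $\R^{n+1}_+$.
\item[(P3)] For $j\geq1$, $q_{j,t}F_j(k,\ell)\le r_t\cdot k+\omega_t\ell$ on $\R^{n+1}_+$, with equality at $(k^j_t,\ell^j_t)$.
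\item[(P4)] $r_t\cdot(x_t-\sum_jk^j_t)=0$ and $\omega_t(1-\sum_j\ell^j_t)=0$.
\end{enumerate}
The function $U$ has no maximum, so (P2) implies $(r_t,\omega_t)\ne0$.

\begin{lemma}\label{l:prices}
(i) Every optimal program from $x_0\gg0$ is supported by prices such that $p_t$ is a supergradient of $V$ at $x_t$ for all $t$. In particular, $p_t\cdot x_t\le V(x_t)$.

\noindent
(ii) A program supported by bounded prices is optimal, and the same prices support every optimal program from its initial stock.
\end{lemma}

One side of the threshold follows from a standard value-loss computation.

\begin{proposition}\label{p:surv}
If the economy is $\delta$-normal, there is $\bar u>0$ such that every optimal program from every $x_0\gg0$ satisfies $\liminf_{T\to\infty}T^{-1}\sum_{t<T}u_t\ge\bar u$. In particular, all these programs survive.
\end{proposition}

\section{Optimal Extinction with One Capital Good}

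In this section $n=1$, and we drop the index of the capital good. Put $f_j(k)=F_j(k,1)$, and define $a\geq 0$ by $1/a=\sup_{k>0}f_1(k)/k$. Then $\theta=s+1/a$. We call $f_j$ \emph{linear near zero} if $f_j(k)/k$ is constant on some interval $(0,\varepsilon]$.

\subsection{The Threshold for Extinction}

\begin{theorem}\label{t:one}
In the case of one capital good, the following hold for every technology, every felicity function and every initial stock $x_0>0$.
\begin{enumerate}
\item[(i)] If $\delta\theta<1$, every optimal program is non-increasing and becomes extinct.
\item[(ii)] If $\delta\theta=1$, every optimal program becomes extinct, unless both $f_0$ and $f_1$ are linear near zero. In that case every sufficiently small positive stock is a non-trivial stationary optimal stock.
\item[(iii)] If $\delta\theta>1$, every optimal program survives.
\end{enumerate}
\end{theorem}

Part (i) contains the extinction statements in Theorems 1--3 of DFK. Part (ii) shows that the continuum of stationary stocks they find at $\delta=1/\theta$ requires that labor can be redundant in both sectors. If either $f_0$ or $f_1$ is strictly concave, extinction is equivalent to the failure of $\delta$-normality.

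\subsection{Delays in Extinction}

Let $\theta<\infty$. Write $\phi(x)=U(x,1)$ for felicity when nothing is invested. For $x>0$ define
\[
\kappa(x)=\lim_{z\downarrow0}\frac{\phi(x)-u(x,sx+z)}{z},\qquad
G(\delta,x)=\delta\sum_{t\ge0}(\delta s)^t\phi'_+(s^{t+1}x).
\]
The subscripts $+$ and $-$ mark one-sided derivatives, and for $s=0$ only the term $t=0$ is present. Thus $\kappa$ is the cost of a first unit of investment, and $G$ is its return if there is no later investment. Put
\[
\mu=\sup\{\delta\in(0,1):\ G(\delta,x)\le\kappa(x)\text{ for all }x>0\},\qquad\sup\emptyset=0.
\]

\begin{theorem}\label{t:stag}
In the case of one capital good and $\delta\theta<1$, extinction is staggered if $\delta>\mu$ and is not staggered if $\delta<\mu$. For the matchbox technology with $1\le\theta<\infty$, we have $\mu<1/\theta$ if and only if $a_I>a_C$ or $w$ is not linear on $[0,1]$.
\end{theorem}

For the matchbox technology with linear felicity, the inequalities defining $\mu$ reduce to $\delta/(1-\delta s)\le\min\{a_I,a_C\}/b$. This recovers the two bounds $1/\theta$ and $\mu_0=1/(b/a_C+1-d)$ of DFK.

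Curvature also changes the length of the delay. Let $N(\delta)$ be the supremum, over all optimal programs, of the number of dates with positive investment.

\begin{proposition}\label{p:delay}
Take the matchbox technology with $1<\theta<\infty$, and let $w$ be strictly concave with $w'_+(0)<\infty$. Whichever sector is more capital intensive, there are $C_1,C_2>0$ such that
\[
\frac{C_1}{1-\delta\theta}\le N(\delta)\le\frac{C_2}{1-\delta\theta}
\]
for all $\delta<1/\theta$ sufficiently close to $1/\theta$.
\end{proposition}

So $N(\delta)$ changes infinitely often as $\delta\uparrow1/\theta$, under either ranking of intensities. With linear felicity this happens only for $a_I>a_C$, and the delay is then only of order $\log(1/(1-\delta\theta))$.\footnote{In DFK the delay is $n$ periods between the thresholds $\mu_{n-1}$ and $\mu_n$. By their Lemma A2, $(1-\theta\mu_n)(-\zeta\mu_n)^n$ has a positive limit, where $-\zeta=b/(a_I-a_C)+1-d>\theta$.}

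\section{Optimal Extinction with Several Capital Goods}

\subsection{Two Extinction Theorems}

\begin{theorem}\label{t:circ}
In the case of a primitive economy in which all capital goods are circulating, $\delta\theta<1$ implies that every optimal program from $x_0\gg0$ becomes extinct.
\end{theorem}

For durable goods we use a stronger condition. Suppose that $F_j(k,\ell)\le k_j/a_j$ for some $a_j>0$. Then the stock of good $j$ cannot grow by more than the factor $\theta_j=s_j+1/a_j$, however plentiful the other goods are.

\begin{theorem}\label{t:own}
In the case where every capital good is an input in its own production in this sense, suppose that
\[
\delta\theta_j<1+d_j-\max_id_i\qquad\text{for }j=1,\dots,n.
\]
Then every optimal program from $x_0\gg0$ becomes extinct.
\end{theorem}

With a common depreciation rate the condition reads $\delta\theta_j<1$, and the constant $1$ cannot be raised. Indeed, if $\delta\theta_j>1$ for all $j$, an RSL economy with $a_{jj}=a_j$ and small positive off-diagonal coefficients is $\delta$-normal by Lemma \ref{l:theta}.

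\subsection{Survival without $\delta$-Normality}

The condition $\delta\theta<1$ alone is not enough.

\begin{theorem}\label{t:counter}
Fix $n\ge2$, depreciation rates that are not all equal to one, and any $\delta\in(0,1)$. There is a primitive RSL economy with $\delta\theta<1$ and a stock $x_0\gg0$ from which every optimal program survives. One of these programs is a cycle of period two with positive consumption at every date.
\end{theorem}

Theorems \ref{t:one}, \ref{t:circ} and \ref{t:counter} together settle the conjecture stated in the Introduction.

\begin{corollary}\label{c:iff}
Fix $n$, the depreciation rates and $\delta$. The following are equivalent.
\begin{enumerate}
\item[(a)] In every primitive economy with $\delta\theta<1$, every optimal program from a strictly positive stock becomes extinct.
\item[(b)] Either $n=1$ or $d_1=\dots=d_n=1$.
\end{enumerate}
The equivalence also holds if (a) is restricted to RSL economies.
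\end{corollary}

The reason for the failure is as follows. The inequality $\delta\theta<1$ says that capital cannot pay for its own reproduction at constant rentals. A durable good, however, can be scarce at one date and in excess supply at the next, when its rental is zero. If two goods are scarce at alternate dates, each can be produced while the other is free. That production in turn creates the excess supply of the following period.

\subsection{What Remains of the Threshold}

For any number of goods and any depreciation rates, $1/\theta$ still separates two kinds of behavior.

\begin{theorem}\label{t:weak}
(i) If $\delta\theta<1$, there is no non-trivial stationary optimal stock.

\noindent
(ii) If $\delta\theta<1$ and sector $0$ needs every capital good, then for each $\varepsilon>0$ there is an optimal program from some $x_0\gg0$ with $u_t\le\varepsilon$ for all $t\ge1$.

\noindent
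(iii) In an RSL economy, all optimal programs from all strictly positive stocks survive if and only if the economy is $\delta$-normal.
\end{theorem}

Part (ii) is a converse to Proposition \ref{p:surv}. Above the threshold, long-run average felicity has a positive floor that does not depend on the initial stock. Below the threshold it has none.

\section{A Numerical Example}

Consider the RSL economy with $n=2$, $d_1=d_2=1/2$ and
\[
F_0=\min\{k_1,k_2,\ell\},\qquad F_1=\min\{2k_2,\ell/2\},\qquad F_2=\min\{2k_1,\ell/2\}.
\]
By Lemma \ref{l:theta}(iii), $\theta=5/2$. For $\delta<2/5$ the economy is not $\delta$-normal and has no non-trivial stationary optimal stock. Let $\xi$ be the smaller of the two stocks and $\xi+\Delta$ the larger.

\begin{proposition}\label{p:ex}
Let $0<\delta<2/5$ and $x_0\in(0,1)^2$. The optimal sequence of stocks is unique. At each date the planner consumes $\xi$, produces $\min\{2\Delta,(1-\xi)/2\}$ units of the scarcer good, and produces none of the other. If the two initial stocks are equal, the economy becomes extinct without investment. Otherwise it reaches the cycle
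\[
(1/4,\,1/2)\ \longleftrightarrow\ (1/2,\,1/4)
\]
in finitely many periods, and consumes $1/4$ from then on.
\end{proposition}

With equal stocks the economy behaves like a matchbox model with a capital-intensive consumption-good sector, and it declines as DFK predict. But any gap between the stocks grows by half in each period until labor becomes scarce. Within the unit square, extinction is thus confined to a set of measure zero, however impatient the planner is.

\section{Concluding Remarks}

The extinction theorem of DFK does not depend on fixed coefficients or on linear felicity. By Corollary \ref{c:iff}, what it requires is that capital be either homogeneous or circulating.

Several questions remain. For a given technology with several durable goods, we have not identified the exact set of discount factors at which all optimal programs become extinct; Theorem \ref{t:own} gives only a sufficient condition. Outside the RSL class, we do not know whether the programs in Theorem \ref{t:weak}(ii) can always be chosen to become extinct. We have characterized the case $\delta\theta=1$ fully only for one capital good. Finally, felicities that are unbounded below and stochastic technologies lie outside our framework.

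\appendix
\numberwithin{equation}{section}

\section{Supplementary Material}

We prove the results in the order in which they were stated. An elementary bound and two quoted theorems are collected at the end.

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{l:theta}]
(i) The convex set $\{x'-\theta x:(x,x')\in\Omega\}$ contains no strictly positive vector. Separating it from the open positive orthant gives $\pi$. For $\ell\le1$, take $x=k$ and give $(k,\ell)$ to sector $j$. This yields \eqref{e:pi}, which extends to all $\ell$ by homogeneity.

(ii) If $\delta\theta>1$, some pair in $\Omega$ has $\delta x'\gg x$. Halve the stock and all inputs. Then add $\varepsilon\one$ to the stock and give it to sector $0$, with half a unit of labor. For small $\varepsilon>0$ the resulting pair shows $\delta$-normality.

Conversely, let $\delta\theta\le 1$, $x\le\delta x'$ and $u(x,x')>0$. Then $x\ne0$. Each good $j$ with $x_j>0$ is produced, so all goods that it needs are present. Hence $x\gg0$, and $0<\pi\cdot x\le\delta\pi\cdot x'\le\delta\theta\,\pi\cdot x$. This rules out $\delta\theta<1$. If $\delta\theta=1$, then $\theta>1$, and summing \eqref{e:pi} over the sectors gives $\pi\cdot x'\le\theta\,\pi\cdot x-\sum_i(\theta-s_i)\pi_ik^0_i$. This is a contradiction when $k^0\gg0$.

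(iii) If $x'\gg\gamma x$, then $z\gg(\gamma I-S)x\ge(\gamma I-S)Az$, so $\rho((\gamma I-S)A)<1$. Conversely, if this spectral radius is below one, some $z\gg0$ satisfies $z\gg(\gamma I-S)Az$. Scale $z$ to meet the labor constraint and put $x=Az$. Then $x'\gg\gamma x$, so $\gamma<\theta$. Finally, $(\gamma I-S)A$ and $A(\gamma I-S)$ have the same spectrum.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:prices}]
(i) Since $x_0\gg0$, $V$ has a supergradient $p_0$ at $x_0$. Given a supergradient $p_t$ at $x_t$, consider the problem of maximizing $U(k^0,\ell^0)+\delta V(v)-p_t\cdot x$ over $x\in\R^n$, $v\geq0$ and non-negative inputs, subject to
\[
\sum_jk^j\le x,\qquad\sum_j\ell^j\le1,\qquad v_j\le s_jx_j+F_j(k^j,\ell^j)\quad(j\ge1).
\]
By the Bellman equation and the monotonicity of $V$, the objective is at most $V(x)-p_t\cdot x\le V(x_t)-p_t\cdot x_t$. So $x=x_t$, $v=x_{t+1}$ and the allocation of date $t$ solve the problem. The problem is concave and satisfies Slater's condition. Hence there are non-negative multipliers $r_t,\omega_t,q_t$ for which this solution maximizes the Lagrangian and (P4) holds.

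Maximization in the free variable $x$ gives $p_t=r_t+Sq_t$. Maximization in the inputs gives (P2) and, by homogeneity, (P3). Maximization in $v$ shows that $p_{t+1}=q_t/\delta$ is a supergradient at $x_{t+1}$, which completes the induction. Lastly, $0\le V(0)\le V(x_t)-p_t\cdot x_t$.

(ii) For any stock $x$ and any allocation at $x$, (P1) gives
\begin{equation}\label{e:acc}
\begin{split}
U(k^0,\ell^0)+\delta p_{t+1}\cdot x'-p_t\cdot x={}&\omega_t+\big[U(k^0,\ell^0)-r_t\cdot k^0-\omega_t\ell^0\big]\\
&+\sum_{j\ge1}\big[q_{j,t}z_j-r_t\cdot k^j-\omega_t\ell^j\big]\\
&-r_t\cdot\Big(x-\sum_jk^j\Big)-\omega_t\Big(1-\sum_j\ell^j\Big).
\end{split}
\end{equation}
Conditions (P2)--(P4) say that each term on the right is at its maximum. Along any program from $x_0$, the discounted sum of the left side is $\sum_t\delta^tu_t-p_0\cdot x_0$, because prices and stocks are bounded. So the supported program is optimal, and any other optimal program also maximizes every term.
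\end{proof}

\begin{proof}[Proof of Proposition \ref{p:surv}]
Let $\bar x\le\delta\bar x'$ and $\bar u=u(\bar x,\bar x')>0$. By Lemma \ref{l:prices}(i) and \eqref{e:acc},
\[
u_t+p_{t+1}\cdot x_{t+1}-p_t\cdot x_t\ \ge\ \bar u+\delta p_{t+1}\cdot\bar x'-p_t\cdot\bar x\ \ge\ \bar u+(p_{t+1}-p_t)\cdot\bar x .
\]
Summing gives $\sum_{t<T}u_t\ge T\bar u-p_0\cdot\bar x-V(x_T)$, and $V(x_T)$ is bounded. On a program that becomes extinct, $u_t\le U(x_t,1)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
Part (iii) follows from Lemma \ref{l:theta} and Proposition \ref{p:surv}. Let $\delta\theta\le1$. Then $a>0$ and $F_1(k,\ell)\le k/a$, so a program that reaches zero stays there. Take prices from Lemma \ref{l:prices}(i), and consider a date with $x_t>0$.

If $z_t>0$, then $k^1_t\ge az_t$ and $\ell^1_t>0$. Since $(r_t,\omega_t)\ne0$, (P3) gives $q_t>0$ and $q_t\ge ar_t$. With (P1),
\begin{equation}\label{e:rise}
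z_t>0\quad\Longrightarrow\quad p_{t+1}>0\ \text{ and }\ p_t\le\delta\theta\,p_{t+1}.
\end{equation}
If $z_t=0$, then $x_{t+1}<x_t$, and $p_{t+1}\ge p_t$ by the concavity of $V$. So $p_t$ is non-decreasing as long as the stock is positive.

(i) At a date with investment, $p_{t+1}>p_t$, so $x_{t+1}\le x_t$ by concavity. Hence the program is non-increasing. If there are finitely many such dates, $x_t\to0$ by depreciation. If there are infinitely many, then $p_t\to\infty$ by \eqref{e:rise}, and $x_t\le V(x_0)/p_t\to0$.

(ii) Suppose that an optimal program survives. Then $\limsup z_t>0$. Since $p_tx_t$ is bounded, $p_t$ increases to a finite limit $p^*>0$. Therefore $r_t\to r^*=(1-\delta s)p^*>0$ and $q_t\to\delta p^*=ar^*$.

Choose dates along which the stock and the allocation converge, to $\bar x>0$ and $(k^j,\ell^j)_{j=0,1}$, with limiting investment $z>0$. Then $\ell^1>0$. By (P3),
\[
r_t(k^1_t-az_t)+\omega_t\ell^1_t=(q_t-ar_t)z_t\to0,
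\]
and both terms on the left are non-negative. So $k^1=az$, and $\omega_t\to0$ along these dates. The equality $k^1=az$ says that $f_1(k)/k$ attains its supremum at $k^1/\ell^1$. By concavity, $f_1$ is linear near zero.

Passing to the limit in (P2) shows that $(k^0,\ell^0)$ maximizes $U(k,\ell)-r^*k$. We claim that some maximizer has $k>0$. If $k^0=0$, then $U(k,\ell)\le r^*k$ everywhere, and Lemma \ref{l:aux} gives $V(\bar x)\le p^*\bar x$. The reverse inequality is the limit of $p_tx_t\le V(x_t)$. By the equality case of Lemma \ref{l:aux}, an optimal program from $\bar x$ has felicity $r^*k^0_t$ at every date. Some $k^0_t$ is positive because $V(\bar x)>0$, and the claim follows.

At a maximizer $(k,\ell)$ with $k>0$, extra labor cannot raise $F_0$. So $f_0(k/L)=F_0(k,\ell)/L$ for all $L>\ell$, and $f_0$ is linear near zero.

Conversely, let $f_0(k)=k/a_0$ and $f_1(k)=k/a$ near zero. Then $F_0(k,\ell)\le k/a_0$ everywhere, and $ad<1$ because $\theta>1$. For small $x>0$, the allocation $k^1=adx$, $k^0=(1-ad)x$, $\ell^0=\ell^1=1/2$ keeps the stock at $x$ and yields $y=k^0/a_0>0$. It is supported by the constant prices $r=w'_+(y)/a_0$, $\omega=0$, $q=ar$, $p=q/\delta$. By Lemma \ref{l:prices}(ii) it is optimal.
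\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stag}]
Never investing yields $W_\delta(x)=\sum_t\delta^t\phi(s^tx)$. This is optimal from every stock if and only if $W_\delta$ satisfies the Bellman equation, that is,
\begin{equation}\label{e:bell}
\sum_{t\ge0}\delta^{t+1}\big[\phi(s^t(sx+z))-\phi(s^{t+1}x)\big]\le\phi(x)-u(x,sx+z)
\end{equation}
for all $x>0$ and all feasible $z$. The left side is concave in $z$, the right side is convex, and both vanish at $z=0$. So \eqref{e:bell} is equivalent to the inequality between the right derivatives at $z=0$, which by monotone convergence is $G(\delta,x)\le\kappa(x)$.

If $\delta>\mu$, never investing is therefore not optimal from some stock, and extinction is staggered. If $\delta<\mu$, then \eqref{e:bell} holds at some $\delta'>\delta$. For $z>0$ its right side is positive, since investment withdraws both capital and labor from sector $0$. Its left side is either zero or strictly increasing in the discount factor. So \eqref{e:bell} is strict at $\delta$, and no optimal program invests.

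For the matchbox technology, $a=a_I/b$ and $u(x,sx+z)=w(\min\{(x-az)/a_C,\,1-z/b\})$. Hence $\kappa(x)=aw'_-(x/a_C)/a_C$ for $x<a_C$, and $\kappa(x)=w'_-(1)/b\le\kappa(a_C)$ for $x>a_C$. The function $G(\delta,\cdot)$ is non-increasing and right-continuous. With $H(\delta,y)=\delta\sum_t(\delta s)^tw'_+(s^{t+1}y)$, the inequalities $G\le\kappa$ thus become
\begin{equation}\label{e:H}
H(\delta,y)\le\frac{a_I}{b}\,w'_-(y)\quad(0<y<1),\qquad H(\delta,1)\le\frac{a_C}{b}\,w'_-(1).
\end{equation}
At $\delta=1/\theta$ the weights $\delta(\delta s)^t$ sum to $a_I/b$. If $w$ is linear on $[0,1]$ and $a_I\le a_C$, it follows that \eqref{e:H} holds for all $\delta<1/\theta$.

In general $H(1/\theta,y)\ge(a_I/b)w'_-(y)$, with strict inequality if $w'_+(0)>w'_-(y)$. So at $\delta=1/\theta$ the first condition in \eqref{e:H} fails if $w$ is not linear on $[0,1]$, and the second fails if $a_I>a_C$. By monotone convergence the failure persists for slightly smaller $\delta$.
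\end{proof}

\begin{proof}[Proof of Proposition \ref{p:delay}]
\emph{Upper bound.} By (P2), $a_Cr_t+\omega_t\ge w'_+(y_t)\ge w'_+(1)>0$. At a date with investment, (P3) then gives
\[
p_{t+1}\ge q_t\ge(a_Ir_t+\omega_t)/b\ge\underline p\equiv\min\{a_I/a_C,1\}\,w'_+(1)/b .
\]
At such a date $x_{t+1}>0$, so Lemma \ref{l:aux} gives $p_{t+1}\le V(x_{t+1})/x_{t+1}\le\bar p\equiv w'_+(0)/(a_Cd)$. The price never falls, and by \eqref{e:rise} it is multiplied by at least $1/(\delta\theta)$ at each date with investment. Hence $N(\delta)\le1+\log(\bar p/\underline p)/\log(1/(\delta\theta))$.

\emph{Lower bound.} Fix $0<x_0<\min\{a_C,a_I\}$, and take an optimal program from $x_0$ in which no sector is given more inputs than it uses. Since $x_t\le x_0$, some labor is always unallocated, so $\omega_t=0$. By (P3), $q_t\le ar_t$. With (P1) this gives
\[
\delta(\theta-s)p_{t+1}\le r_t\le(1-\delta s)p_{t+1},\qquad\delta\theta\,p_{t+1}\le p_t
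\]
while the stock is positive; the middle inequality uses $p_t\le p_{t+1}$. Therefore
\[
r_t\le D(\delta\theta)^{-t}r_0,\qquad D=\frac{1-\delta s}{\delta(\theta-s)},
\]
and $D\to1$ as $\delta\to1/\theta$. (The stock can vanish only if $s=0$. In that case $r_t=p_t$, and the bound follows at all dates from $q_t\le ar_t$ alone.)

From $z_0\le dx_0$ we get $y_0\ge y^*\equiv(1-ad)x_0/a_C>0$. By (P2), $y_t$ maximizes $w(y)-a_Cr_ty$ over $y\geq0$. Hence
\[
w'_+(y_t)\le a_Cr_t\le D(\delta\theta)^{-t}w'_-(y^*).
\]
Strict concavity gives $w'_+(y^*/2)>w'_-(y^*)$. So for $\delta$ near $1/\theta$ we have $y_T>y^*/2$ at some date $T\ge C/(1-\delta\theta)$, where $C>0$ does not depend on $\delta$. If $m$ of the dates before $T$ have no investment, then $a_Cy^*/2\le x_T\le s^mx_0$. This bounds $m$ independently of $\delta$, and $N(\delta)\ge T-m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:circ}]
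By Theorem \ref{t:one} we may take $n\ge2$. If $x_{i,t}=0$ for some $i$ and $t$, primitivity implies that all stocks vanish from date $t+N$ on. So assume that every good is produced at every date. Take prices from Lemma \ref{l:prices}(i). Here $p_t=r_t$, and (P3) reads
\begin{equation}\label{e:circ}
\delta p_{j,t+1}z_{j,t}=p_t\cdot k^j_t+\omega_t\ell^j_t .
\end{equation}
Thus $p_{j,t+1}>0$ if $\omega_t>0$, or if $p_{i,t}>0$ and $i\to j$. Since $(p_0,\omega_0)\ne0$, primitivity gives $p_N\gg0$.

Let $m_t=\min\{p_{j,t}/\pi_j:\pi_j>0\}$, so that $p_t\ge m_t\pi$. By \eqref{e:pi}, the right side of \eqref{e:circ} is at least $m_t\pi_jz_{j,t}/\theta$. Hence $m_{t+1}\ge m_t/(\delta\theta)$, and $m_t\to\infty$. Since $m_t\,\pi\cdot x_t\le V(x_t)$, we have $x_{i,t}\to0$ for every $i$ with $\pi_i>0$. If $x_{i,t}\to0$ and $i\to j$, then $x_{j,t+1}\le F_j(x_t,1)\to0$, because $F_j$ is uniformly continuous on bounded sets. Following the arrows gives $x_t\to0$.
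\end{proof}

\begin{proof}[Proof of Theorem \ref{t:own}]
Let $\lambda=\min_is_i$, so that the hypothesis is $\delta\theta_j<\lambda+d_j$. Take prices from Lemma \ref{l:prices}(i). Write $V_t=V(x_t)$ and $I_{j,t}=p_{j,t+1}z_{j,t}$. Both are bounded, since $I_{j,t}\le V_{t+1}$. As in \eqref{e:rise}, $z_{j,t}>0$ implies $q_{j,t}\ge a_jr_{j,t}$, and so
\begin{equation}\label{e:own}
p_{j,t}z_{j,t}\le\delta\theta_jI_{j,t}.
\end{equation}
Using $x_{j,t}-\lambda x_{j,t-1}\ge z_{j,t-1}$, we find
\begin{align*}
x_{j,t+1}-x_{j,t}+\lambda(x_{j,t-1}-x_{j,t})&=z_{j,t}-\lambda z_{j,t-1}-d_j(x_{j,t}-\lambda x_{j,t-1})\\
&\le z_{j,t}-(\lambda+d_j)z_{j,t-1}.
\end{align*}
Apply the supergradient inequality at $x_t$ to both $x_{t+1}$ and $x_{t-1}$. For $t\ge1$ this gives
\[
V_{t+1}-V_t+\lambda(V_{t-1}-V_t)\le\sum_j\big[\delta\theta_jI_{j,t}-(\lambda+d_j)I_{j,t-1}\big].
\]
The left side has bounded partial sums, so $\sum_tI_{j,t}<\infty$ for every $j$. Next,
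\[
V_{t+1}-V_t\le p_t\cdot z_t-\sum_jd_jp_{j,t}x_{j,t},
\]
and with \eqref{e:own} this gives $\sum_tp_t\cdot x_t<\infty$. By (P1) and (P3), therefore,
\begin{equation}\label{e:vanish}
r_t\cdot x_t\to0,\qquad\omega_t\sum_{j\ge1}\ell^j_t\le q_t\cdot z_t\to0 .
\end{equation}

Suppose that the program survives. By a diagonal argument there are dates $t_m\to\infty$ such that, for every integer $\tau$, the stocks and allocations at $t_m+\tau$ converge, and the limiting stocks $\bar x_\tau$ have $\bar x_0\ne0$. The limit is a bounded, feasible, doubly infinite path.

A good that is absent cannot be produced, so the support of $\bar x_\tau$ can only shrink as $\tau$ increases. It therefore equals a fixed non-empty set $J$ for all $\tau\le\tau_0$, for some $\tau_0$. Each $j\in J$ is produced at some date before $\tau_0$, since otherwise $\bar x_{j,\tau_0}=s_j^m\bar x_{j,\tau_0-m}\to0$. So $J$ contains every good that one of its members needs, and hence contains all goods.

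Thus at some date $\tau$ we have $\bar x_\tau\gg0$ and positive employment in an investment-good sector. By \eqref{e:vanish}, $(r_t,\omega_t)\to0$ along $t_m+\tau$. In the limit, (P2) says that $U$ has a maximum, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
We first write down a cycle and its prices, and then fit a technology to them. Relabel the goods so that $s_1>0$. For every $j$ put
\[
\sigma_j=1-s_j^2,\qquad\beta_j=\frac{\delta}{1-\delta^2s_j^2},\qquad\alpha_j=\delta s_j\beta_j,\qquad g_j=s_j-\sigma_j\alpha_j=\frac{s_j(1-\delta^2)}{1-\delta^2s_j^2}.
\]
Then $g_j\ge0$, $g_1>0$, $\beta_j=\delta(1+s_j\alpha_j)$, and
\begin{equation}\label{e:gap}
1-\sigma_j\beta_j-g_j=\frac{(1-\delta)(1-s_j)}{1+\delta s_j}>0 .
\end{equation}
In the rest of the proof, the index $j$ and all sums run over $2,\dots,n$. Choose positive weights $\lambda_j$ with sum one, such that an index maximizing $g_j$ has weight $\lambda^*>g_1$. Let $\eta>0$ be small, and put
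\[
Y=\sum\lambda_j(g_j+\eta),\qquad\omega=\eta\sum\lambda_j\sigma_j\beta_j .
\]

\emph{Step 1: the cycle and its prices.}
\[
\begin{array}{l|cc}
&\text{even dates}&\text{odd dates}\\\hline
\text{stocks of goods }1,\ j&1,\quad\lambda_j(s_j+\eta)&s_1,\quad\lambda_j(1+\eta s_j)\\
\text{outputs of goods }1,\ j&0,\quad\lambda_j\sigma_j&\sigma_1,\quad\eta\lambda_j\sigma_j\\
\text{consumption}&Y&g_1\\
\text{rentals }r_1,\ r_j&0,\quad1&1,\quad0\\
\text{prices }q_1,\ q_j&\beta_1,\quad\alpha_j&\alpha_1,\quad\beta_j\\
\text{wage}&0&\omega
\end{array}
\]
Substitution shows that $x'=Sx+z$ at both dates, and that (P1) holds with $p=r+Sq$.

\emph{Step 2: the technology.} Let $\nu_0=\nu_j=\eta$ and $\nu_1=(1-\eta g_1-\eta^2\sum\lambda_j\sigma_j)/\sigma_1$, so that employment is exactly one at odd dates. Put
\begin{align*}
c_1&=1-\omega\nu_0,&a_{11}&=\alpha_1-\omega\nu_1,&a_{1j}&=\beta_j-\omega\nu_j,\\
c_j&=\lambda_j(g_j+\eta)/Y,&a_{j1}&=(\lambda_j-c_jg_1)/\sigma_1,&a_{jj}&=\alpha_j,
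\end{align*}
and let all other entries of $A$ be zero. For small $\eta$, the coefficient $\nu_1$ and those in the first line are positive. Since $c_j\le\lambda_j/\lambda^*$, we have $a_{j1}\ge\lambda_j(1-g_1/\lambda^*)/\sigma_1>0$. So $1\to1$, $1\to j$ and $j\to1$, and the economy is primitive.

\emph{Step 3: feasibility and (P4).} At odd dates labor is fully employed. The use of good $1$ is
\[
g_1+\alpha_1\sigma_1+\eta\sum\lambda_j\sigma_j\beta_j-\omega=s_1,
\]
which is its whole stock. The use of good $j$ is $\lambda_j(1+\eta\sigma_j\alpha_j)\le\lambda_j(1+\eta s_j)$.

At even dates the use of good $j$ is $\lambda_j(g_j+\eta+\sigma_j\alpha_j)=\lambda_j(s_j+\eta)$, which is its whole stock. The use of good $1$ is at most $\sum\lambda_j(g_j+\eta+\sigma_j\beta_j)$, and employment is $\eta(Y+\sum\lambda_j\sigma_j)$. For small $\eta$ both are below one, the first by \eqref{e:gap}.

\emph{Step 4: (P2) and (P3).} At odd dates the unit costs in sectors $0$, $1$ and $j$ are $1$, $\alpha_1$ and $\beta_j$, so all sectors break even. At even dates they are $1$, $(1-g_1)/\sigma_1$ and $\alpha_j$. Sectors $0$ and $j$ break even. Sector $1$, which is idle, would make a loss, because $(1-g_1)/\sigma_1>\beta_1$ by \eqref{e:gap}.

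By Lemma \ref{l:prices}(ii) the cycle is optimal. By the same lemma and \eqref{e:acc}, every optimal program from the stock of the even dates satisfies
\[
y_t+\delta p_{t+1}\cdot x_{t+1}-p_t\cdot x_t=\omega>0\qquad\text{at all odd }t.
\]
The prices are bounded, so $x_t\to0$ is impossible.

\emph{Step 5: $\delta\theta<1$.} For every good $i$ we have $(\alpha_i+\beta_i)(1/\delta-s_i)=1$. As $\eta\to0$, $A$ converges to an irreducible matrix whose column $j$ has sum $\alpha_j+\beta_j$, and whose first column has sum $\alpha_1+(1-g_1)/\sigma_1>\alpha_1+\beta_1$. So the limit of $A(\delta^{-1}I-S)$ is irreducible, with all column sums at least one and the first above one. Its spectral radius exceeds one. By continuity, for small $\eta$ there is $\gamma\in(1,1/\delta)$ with $\rho(A(\gamma I-S))>1$. Lemma \ref{l:theta}(iii) gives $\theta\le\gamma<1/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weak}]
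(i) Let $x$ be a non-trivial stationary optimal stock. Every good that is present is produced, so $x\gg0$. Use the same allocation at all dates, and take prices from Lemma \ref{l:prices}(i). They are bounded, by $p_t\cdot x\le V(x)$, (P1) and (P3). For a fixed allocation, (P2) and (P3) are preserved by averaging prices and taking limits. A limit point of the time averages therefore satisfies (P2), (P3) and $r=(\delta^{-1}I-S)q$.

If $\omega>0$, then $q\gg0$ by (P3). Otherwise some $q_i$ is positive, and (P3) spreads positivity along the arrows, so again $q\gg0$. Let $m=\min\{q_i/\pi_i:\pi_i>0\}>0$ be attained at $j$. By (P3) and \eqref{e:pi},
\[
m\pi_jz_j=q_jz_j\ge m\sum_i(1/\delta-s_i)\pi_ik^j_i\ge m\pi_jz_j+m(1/\delta-\theta)\,\pi\cdot k^j .
\]
But \eqref{e:pi} also gives $\theta\,\pi\cdot k^j\ge\pi_jz_j>0$, a contradiction.

(ii) Suppose that the statement fails for some $\varepsilon>0$. Let $K=[0,M]^n$ be a box that no program leaves. For $v>0$ let $K_v=\{x\in K:V(x)\ge v\}$, a compact convex set.

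An optimal program with $V(x_0)>0$ has positive consumption, and hence a strictly positive stock, at some date. By our supposition, $V(x_t)\ge u_t>\varepsilon$ at a later date. In particular, $K_\varepsilon$ is non-empty. The optimal sequences of stocks starting in $K_v$ form a compact set in the product topology. So there is an integer $m(v)$ such that each of them has $V(x_t)>\varepsilon$ for some $t\in\{1,\dots,m(v)\}$.

An optimal program from $K_\varepsilon$ thus returns to $K_\varepsilon$ at intervals of at most $m(\varepsilon)$. Since $V(x_t)\ge\delta V(x_{t+1})$, it never leaves $K_e$, where $e=\delta^{m(\varepsilon)}\varepsilon$. It follows that every optimal program from $K_{e/4}$ lies in $K_e$ from date $m=m(e/4)$ on.

By Theorem C there are continuous maps $\psi_N:K\to K$ whose graphs lie within $1/N$ of the graph of $h$. As $N\to\infty$, any limit of $\psi_N$-orbits of length $2m$ is an initial segment of an optimal program. By compactness, for large $N$,
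\[
\psi_N^{\,i}(K_{e/4})\subset K_{e/2}\qquad(m\le i\le2m).
\]
Apply Theorem H with $S_0=K_{e/2}$, $S_1=\{x\in K:V(x)>e/4\}$ and $S_2=K$. It gives a fixed point of $\psi_N$ in $K_{e/2}$. A limit $x$ of these fixed points has $x\in h(x)$ and $V(x)>0$, which contradicts (i).

(iii) One direction is Proposition \ref{p:surv}. Suppose that the economy is not $\delta$-normal. By Lemma \ref{l:theta}, the matrix $B=A(\delta^{-1}I-S)$ has $\rho(B)\ge1$. Relabel so that $s_1\le\dots\le s_n$. Let $i$ be the least index for which the leading $i\times i$ block of $B$ has spectral radius at least one, and let $J=\{1,\dots,i-1\}$, which may be empty. Define a row vector $r\ge0$ by
\[
r_J=B_{iJ}(I-B_{JJ})^{-1},\qquad r_i=1,\qquad r_j=0\quad(j>i).
\]
Then $(rB)_j=r_j$ for $j\in J$. Let $v\geq0$ be a right Perron vector of the leading block, extended by zeros. We have $v_i>0$, because $\rho(B_{JJ})<1$, and
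\[
0\le r(B-I)v=\big((rB)_i-1\big)v_i .
\]
Hence $r\le rB$. Rescale so that $r\cdot c=1$, and put $\omega=0$, $q=(\delta^{-1}I-S)^{-1}r$ and $p=q/\delta$. At these constant prices (P1) holds, no sector makes a profit, and sector $0$ and the sectors in $J$ break even.

Let $\lambda=s_i$. Since $0\le A_{JJ}(\lambda I-S_{JJ})\le B_{JJ}$, the equation $\xi=A_{JJ}(\lambda I-S_{JJ})\xi+c_J$ has a non-negative solution. Put $z_J=(\lambda I-S_{JJ})\xi$, put $z_j=0$ for $j\ge i$, and let $x_0=Az+c\gg0$. This stock agrees with $\xi$ on $J$. Consider the program with $y_t=\lambda^t$ and $z_t=\lambda^tz$, where $0^0=1$. At date $t$ it uses the capital $\lambda^tx_0$. The stock of good $j$ is $\lambda^tx_{j,0}$ for $j\le i$, and $s_j^tx_{j,0}\ge\lambda^tx_{j,0}$ for $j>i$. After scaling down to meet the labor constraint, the program is feasible and fully uses every good with a positive rental. It is optimal by Lemma \ref{l:prices}(ii), and it becomes extinct.
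\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ex}]
If $\Delta_0=0$, take rentals $(1/2,1/2)$, a zero wage and $q_1=q_2=\delta/(2-\delta)$. This price is below the unit cost $1/4$. By Lemma \ref{l:prices}(ii), never investing is the only optimal policy.

Let $\Delta_0>0$. Under the stated policy the two goods exchange ranks in every period, and
\[
\xi_{t+1}=\frac{\xi_t+\Delta_t}{2},\qquad\Delta_{t+1}=\min\Big\{\frac{3\Delta_t}{2},\ \frac{1-\xi_t-\Delta_t}{2}\Big\}>0 .
\]
For $t\ge1$ we have $\xi_t+\Delta_t\le1/2$, so $\Delta_{t+1}\ge\min\{3\Delta_t/2,1/4\}$. Hence $\Delta_t\ge1/4$ from some date on. From that date, output is $(1-\xi_t)/2$. One period later the larger stock is $1/2$, and after one more the smaller stock is $1/4$.

We now construct support prices. Let $R_t,Q_t$ be the rental and the end-of-period price of the good that is scarcer at date $t$, and let $\tilde R_t,\tilde Q_t$ be those of the other good. Set $(\tilde R_t,\omega_t)=(0,Q_t/2)$ if labor is fully employed at date $t$, and $(\tilde R_t,\omega_t)=(2Q_t,0)$ otherwise. In both cases set $R_t=1-\tilde R_t-\omega_t$. Then (P4) holds and the two active sectors break even. Condition (P1) becomes
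\[
Q_t=\delta(\tilde R_{t+1}+\tilde Q_{t+1}/2),\qquad\tilde Q_t=\delta(R_{t+1}+Q_{t+1}/2).
\]
On the cycle this is solved by $Q=\delta^2/2$ and $\tilde Q=\delta$. We use it to define earlier prices backwards.

We claim that $Q_t>0$, $\tilde Q_t>0$ and $Q_t+\tilde Q_t<1/2$ at all dates. This is true on the cycle. If it is true at $t+1$, then $R_{t+1}\ge1-2Q_{t+1}>0$. So $Q_t$ and $\tilde Q_t$ are positive, and their sum is less than $\delta(1+1/4)<1/2$.

The unit costs of the two capital goods add up to $(1-\omega_t)/2+4\omega_t\ge1/2$. Producing the more abundant good would therefore make a loss, and the program is optimal by Lemma \ref{l:prices}(ii). By the same lemma, any optimal program that has the stock $x_t$ at date $t$ produces none of the abundant good, and wastes no input that has a positive price. Since $R_t>0$, it consumes $\xi_t$. Since $\tilde R_t>0$ or $\omega_t>0$, its investment is the stated one. Uniqueness follows by induction.
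\end{proof}

\subsection{Auxiliary Results}

\begin{lemmaA}\label{l:aux}
Let $n=1$ and $\delta\theta\le1$, and suppose that $U(k,\ell)\le\bar rk$ for all $(k,\ell)$. Put $P=\bar r/(1-\delta s)$. Then $V(x)\le Px$. If $V(x)=Px$, every optimal program from $x$ has $u_t=\bar rk^0_t$ at all dates.
\end{lemmaA}

\begin{proof}
The inequality $\delta\theta\le1$ gives $\delta P\le a\bar r$. Along any program,
\[
u_t\le\bar rk^0_t\le\bar r(x_t-az_t)\le Px_t-\delta Px_{t+1}.
\]
Multiply by $\delta^t$ and sum.
\end{proof}

The next two results are finite-dimensional cases of theorems of \citet{ce69} and \citet{ho70}.

\begin{theoremC}
Let $K\subset\R^n$ be compact and convex, and let $h$ be a correspondence from $K$ to $K$ with a closed graph and non-empty convex values. For every $\varepsilon>0$ there is a continuous map $\psi:K\to K$ such that each point of its graph is within $\varepsilon$ of the graph of $h$.
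\end{theoremC}

\begin{theoremH}
Let $S_0\subset S_1\subset S_2$ be non-empty convex subsets of $\R^n$, with $S_0$ and $S_2$ compact and $S_1$ open relative to $S_2$. Let $\psi:S_2\to S_2$ be continuous. If there is $m\geq1$ such that $\psi^i(S_1)\subset S_0$ for $m\le i\le2m$, then $\psi$ has a fixed point in $S_0$.
\end{theoremH}

\end{document}
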